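\documentclass[10pt]{amsart}
\usepackage{amssymb}

\def\sE{{\mathfrak E}} \def\sH{{\mathfrak H}}
\def\dC{{\mathbb C}} \def\dD{{\mathbb D}} \def\dE{{\mathbb E}}
\def\dR{{\mathbb R}} \def\dT{{\mathbb T}} \def\dZ{{\mathbb Z}}
\def\cM{{\mathcal M}} \def\cN{{\mathcal N}}
\def\IM{{\rm Im\,}} \def\RE{{\rm Re\,}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Stable realizations]
{Stable realizations of matrix-valued Herglotz-Nevanlinna functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that all $m\times m$ Herglotz-Nevanlinna functions can be
realized by conservative systems in one Hilbert space, in such a way that
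pointwise convergence of the functions is equivalent to norm convergence of
the operators. The critical H\"older exponents for such realizations are
determined. The exponent is $1-1/\sqrt2$ with respect to the Kantorovich
distance between the spectral measures. It is $(\sqrt{17}-1)/4$ with respect
to the least distance between any two realizations, and it drops to $2/3$ for
operator-valued functions. In particular, no realization procedure is
Lipschitz stable. Lipschitz families with finitely many parameters, however,
can be realized with every exponent less than one. This applies to all
Herglotz-Nevanlinna functions of several variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sE$ be a Hilbert space. A Herglotz-Nevanlinna function is a holomorphic
function $V(z)$ on the upper half-plane $\dC_+$ whose values are bounded
operators in $\sE$ with $\IM V(z)\ge0$. It is called matrix-valued when
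$\dim\sE<\infty$. Such functions are described by the formula
\begin{equation}\label{nev}
 V(z)=Q+Lz+\int_\dR\left(\frac1{t-z}-\frac t{1+t^2}\right)d\Sigma(t),
 \qquad Q=Q^*,\quad L\ge0.
\end{equation}
The realization problem asks for a conservative system with transfer function
$V(z)$. As for any inverse problem, there are three questions: existence,
uniqueness, and continuous dependence on the data. This paper is about the
third one.

The first two are well understood. Cauchy transforms of compactly supported
measures have the Brodski\u{\i}-Liv\v{s}ic form $K^*(D-z)^{-1}K$ with a bounded
self-adjoint operator $D$, see \cite{Br}. Rigged Hilbert spaces were used in
\cite{BT} to treat a class of unbounded measures. Belyi, Hassi, de Snoo, and
Tsekanovski\u{\i} \cite{BHST} proved that every matrix-valued function
\eqref{nev} is the transfer function $K^*(\dD-zF_+)^{-1}K$ of an impedance
system; see also \cite{BS}. Their rigged spaces vary with $V$. To compare
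different functions it is convenient to pass to the Cayley transform. Let
$\Omega$ be the measure on the unit circle $\dT$ which consists of the image of
$(1+t^2)^{-1}d\Sigma(t)$ under $t\mapsto(t-i)/(t+i)$ and of the mass $L$ at the
point $1$. By Naimark's dilation theorem (cf. \cite{GKMT}),
\begin{equation}\label{real}
 V(z)=Q+i\int_\dT\frac{\zeta+w}{\zeta-w}\,d\Omega(\zeta)
     =Q+iK^*(U+w)(U-w)^{-1}K,\qquad w=\frac{z-i}{z+i},
\end{equation}
with a unitary operator $U$ in a state space $\sH$ and a bounded channel
operator $K:\sE\to\sH$. Here $U=I-2i(A+i)^{-1}$ for a self-adjoint relation
$A$, so that $\|U-U'\|$ is, up to the factor $2$, the norm resolvent distance.
The constant $Q=\RE V(i)$ is read off from $V$, and a minimal pair $(U,K)$ is
unique up to unitary equivalence.

The stability problem is to choose a pair $(U_V,K_V)$ for every $V$, all in the
same state space, so that close functions receive operators which are close in
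norm. The classical models do not achieve this. For instance, a Jacobi matrix
can jump in norm under an arbitrarily small change of its spectral measure. In
fact, no choice of minimal realizations is continuous, see
Remark~\ref{minimal}. For systems of a fixed finite order the corresponding
question is that of continuous canonical forms, which in general do not exist
\cite{Ha}.

It will be shown that the stability problem has a solution, and the possible
rates will be determined. Two distances between functions are considered. The
first one, $\kappa(V,V')$, is the Kantorovich distance between the measures in
\eqref{real}. The second one, $d(V,V')$, is the least norm distance between a
realization of $V$ and a realization of $V'$. It is a lower bound for what any
realization procedure can achieve. Let $\rho$ be one of these distances and
consider the estimate
\begin{equation}\label{holder}
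 \|U_V-U_{V'}\|+\|K_V-K_{V'}\|\le C\rho(V,V')^\alpha
\end{equation}
on the functions with $\IM V(i)\le I$. According to Theorem~\ref{main}, a choice
of realizations with \eqref{holder} exists if $\alpha<\alpha_*$ and does not
exist if $\alpha>\alpha_*$, where
\begin{equation}\label{exponents}
 \alpha_*=\begin{cases}
 1-1/\sqrt2=0.292\ldots, & \rho=\kappa,\quad \dim\sE<\infty,\\
 (\sqrt{17}-1)/4=0.780\ldots, & \rho=d,\quad \dim\sE<\infty,\\
 2/3, & \rho=d,\quad \dim\sE=\infty.
 \end{cases}
\end{equation}
The endpoint $\alpha=\alpha_*$ is not decided here. The first two lines apply
already to scalar functions. The realizations are produced by a branched and
regularized analogue of the continued fraction algorithm. The converse rests on
averaging over a discrete cube, a method which goes back to Enflo \cite{En}.

The loss in the exponent comes from the infinite dimension of the class. By
Theorem~\ref{family}, a $d$-Lipschitz family with finitely many parameters can
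be realized with any exponent $\alpha<1$. This yields a realization theorem for
arbitrary Herglotz-Nevanlinna functions of $n$ variables. Recall that for
$n\ge3$ Agler's realizations \cite{Ag}, \cite{BK} reach only a proper subclass,
because von Neumann's inequality fails \cite{Va}. For operator representations
of another kind, see \cite{AN}.

The closest earlier results belong to the theory of operator algebras.
Haagerup and R\o rdam \cite{HR} represented the rotation algebras by a H\"older
continuous path of unitary operators; see also \cite{KP}. Their method was
developed in \cite{GPSS} into a lifting theorem for H\"older paths of unitary
tuples. The distance $d$ is modelled on the distance used there, and
Theorem~\ref{family} is an analogue of that lifting theorem, with channel
operators and several parameters. Kretschmann, Schlingemann, and Werner
\cite{KSW} proved that two completely positive maps which are close in the
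completely bounded norm have close dilations. In contrast, \eqref{holder}
requires a single choice for the whole class, under much weaker assumptions of
closeness.

\section{Some preliminaries}

All Hilbert spaces are complex and separable, and $\sE\neq\{0\}$. The
Hilbert-Schmidt norm is denoted by $\|\cdot\|_2$, and $\Omega(f)$ stands for
$\int f\,d\Omega$. For pairs $X=(A,K)$ and $X'=(A',K')$ of bounded operators,
with $A,A'$ acting in $\sH$ and $K,K'$ mapping $\sE$ into $\sH$, put
\[
 \|X-X'\|=\max\{\|A-A'\|,\|K-K'\|\}.
\]

\begin{definition}
The class $\cN(\sE)$ consists of the Herglotz-Nevanlinna functions with
$\RE V(i)=0$ and $\IM V(i)\le I$. A pair $(U,K)$ with $U$ unitary
\emph{realizes} $V$ if \eqref{real} holds, that is, if $K^*f(U)K=\Omega(f)$ for
all continuous $f$.

The class $\cM(\sE)$ consists of the nonnegative operator-valued measures
$\Omega$ on $[-1,1]$ with $\Omega(1)\le I$. A pair $(D,K)$ with $D=D^*$ and
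$\|D\|\le2$ \emph{realizes} $\Omega$ if $K^*f(D)K=\Omega(f)$ for all continuous
$f$ on $\dR$.
\end{definition}

In both cases $\|K\|\le1$. Minimality is not required, so that a realization
can be placed in any given infinite-dimensional space.

\begin{definition}
For two elements of either class, with measures $\Omega$ and $\Omega'$, let
\[
 d=\inf\|X-X'\|,\qquad \kappa=\sup\|\Omega(f)-\Omega'(f)\|.
\]
The infimum is taken over all their realizations $X$, $X'$ in a common state
space. The supremum is taken over all \emph{test functions}, i.e., scalar
functions with $|f|\le1$ and $|f(s)-f(t)|\le|s-t|$.

A \emph{model} for the class is a mapping $M$ which assigns to every element a
realization in one fixed state space. For $\rho=d$ or $\rho=\kappa$ and
$\alpha>0$, the model is called \emph{$(\rho,\alpha)$-stable} if there is a
constant $C$ such that $\|M(x)-M(x')\|\le C\rho(x,x')^\alpha$ for all $x,x'$ in
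the class.
\end{definition}

For scalar probability measures $\kappa$ is the usual Kantorovich
(Wasserstein) distance $W_1$. The Fourier expansion of a function
$f\in C_c^\infty(\dR)$ or $h\in C^\infty(\dT)$ gives the standard estimates
\begin{equation}\label{OL}
 \|f(D)-f(D')\|\le C_f\|D-D'\|,\qquad \|h(U)-h(U')\|\le C_h\|U-U'\|
\end{equation}
for all bounded self-adjoint $D,D'$ and all unitary $U,U'$. They make it
possible to pass from one class to the other.

\begin{lemma}\label{reduction}
Let $\rho=d$ or $\rho=\kappa$.
\begin{enumerate}
\def\labelenumi{\rm (\roman{enumi})}
\item With each $V\in\cN(\sE)$ one can associate $\Omega_\pm\in\cM(\sE)$ such
that $\rho(\Omega_\pm,\Omega'_\pm)\le C\rho(V,V')$, and such that a fixed
Lipschitz mapping turns realizations of $\Omega_+$ and $\Omega_-$ into a
realization of $V$.
\item With each $\Omega\in\cM(\sE)$ one can associate $V_\Omega\in\cN(\sE)$
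such that $\rho(V_\Omega,V_{\Omega'})\le\rho(\Omega,\Omega')$, and such that a
fixed Lipschitz mapping turns realizations of $V_\Omega$ into realizations of
$\Omega$.
\end{enumerate}
All constants are absolute. In particular, $\cN(\sE)$ has a
$(\rho,\alpha)$-stable model if and only if $\cM(\sE)$ has one.
\end{lemma}

\begin{proof}
(i) Choose smooth real functions $\theta_\pm$ on $\dT$, vanishing near $\mp1$,
with $\theta_+^2+\theta_-^2=1$. Choose smooth $h_\pm:\dT\to[-1,1]$ with
$\pm e^{i\pi h_\pm(\zeta)}=\zeta$ on the support of $\theta_\pm$. Put
$\Omega_\pm(f)=\Omega(\theta_\pm^2\,(f\circ h_\pm))$. The inequality for
$\kappa$ is then clear. If $(U,K)$ realizes $V$, then
$(h_\pm(U),\theta_\pm(U)K)$ realizes $\Omega_\pm$, and \eqref{OL} gives the
inequality for $d$. If $(D_\pm,K_\pm)$ realizes $\Omega_\pm$, then $V$ is
realized by
\[
 U=e^{i\pi D_+}\oplus(-e^{i\pi D_-}),\qquad
 K=\begin{pmatrix}K_+\\K_-\end{pmatrix}.
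\]

(ii) Let $V_\Omega$ correspond to the image of $\Omega$ under
$t\mapsto e^{it}$. Both inequalities follow from
$\|e^{iD}-e^{iD'}\|\le\|D-D'\|$. Choose a smooth $h:\dT\to[-2,2]$ with
$h(e^{it})=t$ for $|t|\le1$. If $(U,K)$ realizes $V_\Omega$, then $(h(U),K)$
realizes $\Omega$.
\end{proof}

\begin{lemma}\label{roots}
Let $G,G'\ge0$ be bounded, $c=(I+G)^{-1/2}$, and $c'=(I+G')^{-1/2}$. Then
\begin{equation}\label{cc}
 \|c-c'\|\le\|c\,(c')^{-1}-I\|\le\|G-G'\|.
\end{equation}
Moreover, the mapping $u\mapsto u(I+u^*u)^{-1/2}$ on operators from $\sE$ into
$\sH$ has Lipschitz constant $1$ for the operator norm and for the
Hilbert-Schmidt norm.
\end{lemma}

\begin{proof}
Since $c=\frac2\pi\int_0^\infty(1+s^2+G)^{-1}ds$, one has
\[
 (c-c')(c')^{-1}=\frac2\pi\int_0^\infty
 (1+s^2+G)^{-1}(G'-G)(1+s^2+G')^{-1}(I+G')^{1/2}\,ds.
\]
The integrand has norm at most $(1+s^2)^{-1}\|G-G'\|$, and $\|c'\|\le1$. This
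gives \eqref{cc}. Next let
$S=\left(\begin{smallmatrix}0&u^*\\u&0\end{smallmatrix}\right)$. The operator
\[
 S(I+S^2)^{-1/2}=\frac2\pi\int_0^\infty\RE\big(S+i\sqrt{1+s^2}\,\big)^{-1}ds
\]
has the same block form as $S$, with $u(I+u^*u)^{-1/2}$ in place of $u$. By the
resolvent identity the integrand has Lipschitz constant $(1+s^2)^{-1}$ as a
function of $S$, in either norm.
\end{proof}

\section{Stable realizations of Herglotz-Nevanlinna functions}\label{s3}

In this section stable models for $\cM(\sE)$ are constructed. A measure is cut
into short pieces, and each piece is stretched to the whole interval. A piece
cannot simply be normalized, since division by a small mass is unstable.
Instead, its mass is amplified by a factor of at most $\Lambda^2$. The
exponents \eqref{exponents} arise from the best choice of $\Lambda$.

Fix real functions $\varphi,\psi\in C_c^\infty(\dR)$ such that $\varphi\ge0$ is
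supported in $[-1,1]$, $\sum_{j\in\dZ}\varphi(s-j)^2=1$, $|\psi|\le1$, and
$\psi(s)=s/2$ on $[-1,1]$. Let $C_0$ be a constant in \eqref{OL} for both of
them. Let $N\ge4$ be an integer, let $\lambda>1$, and put
\[
 \Lambda=N^\lambda,\qquad \varphi_j(t)=\varphi(Nt-j),\qquad
 \psi_j(t)=\psi(Nt-j),\qquad |j|\le N.
\]
Then $\sum_j\varphi_j^2\le1$, with equality on $[-1,1]$, and
\begin{equation}\label{chart}
 t=\big(j+2\psi_j(t)\big)/N\quad\text{on the support of }\varphi_j.
\end{equation}
For $\Omega\in\cM(\sE)$ define
\begin{equation}\label{children}
 G_j=\Lambda^2\Omega(\varphi_j^2),\quad c_j=(I+G_j)^{-1/2},\quad
 \Omega_j(f)=\Lambda^2c_j\,\Omega\big(\varphi_j^2\,(f\circ\psi_j)\big)\,c_j.
\end{equation}
Since $\Omega_j(1)=I-c_j^2$, the measures $\Omega_j$ belong to $\cM(\sE)$.
Objects associated with a second measure $\Omega'$ carry a prime, and
\[
 g(\Omega,\Omega')=\max_j\|G_j-G_j'\|.
\]

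Suppose that $X_j=(D_j,K_j)$ realizes $\Omega_j$ in $\sH$ for $|j|\le N$. These
systems are coupled by means of the Julia operators
\[
 R_j=\begin{pmatrix}I-K_j(I+c_j)^{-1}K_j^*&-K_j\\K_j^*&c_j\end{pmatrix}
 \quad\text{in }\sH\oplus\sE.
\]
Namely, define a pair $X=(D,K)$ with state space $\bigoplus_j(\sH\oplus\sE)$ by
\begin{equation}\label{coupling}
 D=\bigoplus_{|j|\le N}\frac{jI+2R_j(D_j\oplus0)R_j^*}{N},\qquad
 Kh=\frac1\Lambda\bigoplus_{|j|\le N}
 \begin{pmatrix}K_jh\\G_jc_jh\end{pmatrix},\quad h\in\sE.
\end{equation}
For a vector $t=(t_j)\in\dR^{2N+1}$ write
\[
 |t|_*=\max\Big\{\frac{26}N\max_j|t_j|,\
 \frac1\Lambda\Big(\sum_jt_j^2\Big)^{1/2}\Big\}.
\]
This norm is nondecreasing in each $|t_j|$.

\begin{lemma}\label{step}
The pair $X$ in \eqref{coupling} realizes $\Omega$. If $X'$ is built in the
same way from realizations $X_j'$ of $\Omega_j'$ in $\sH$, and
$\Delta_j=\|X_j-X_j'\|$, then
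\begin{equation}\label{recursion}
 \|X-X'\|\le|(\Delta_j)|_*+C_N\,g(\Omega,\Omega'),
\end{equation}
where $C_N$ depends only on $N$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $S_j$ be the upper left entry of $R_j$. From $K_j^*K_j=I-c_j^2$ one obtains
$S_jK_j=K_jc_j$ and $S_j^2=I-K_jK_j^*$. Hence $R_j$ is unitary and
\[
 R_j\begin{pmatrix}K_jc_j^{-1}\\0\end{pmatrix}
 =\begin{pmatrix}K_j\\G_jc_j\end{pmatrix}.
\]
Together with \eqref{children} and \eqref{chart} this gives
\[
 K^*f(D)K=\frac1{\Lambda^2}\sum_jc_j^{-1}K_j^*
 f\Big(\frac{j+2D_j}N\Big)K_jc_j^{-1}
 =\sum_j\Omega(\varphi_j^2f)=\Omega(f).
\]
Also $\|D\|\le1+4/N\le2$. Thus $X$ realizes $\Omega$.

Write $g=g(\Omega,\Omega')$. By \eqref{cc}, $\|c_j-c_j'\|\le g$. Estimating the
diagonal and the off-diagonal parts separately, one finds
$\|R_j-R_j'\|\le3\Delta_j+g$. Therefore
\[
 \|D-D'\|\le\frac2N\max_j\big(\Delta_j+4\|R_j-R_j'\|\big)
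 \le\frac{26}N\max_j\Delta_j+\frac{8g}N.
\]
Since $\|G_jc_j-G_j'c_j'\|\le(1+\Lambda^2)g$, one also has
\[
 \Lambda\|K-K'\|\le\Big(\sum_j\Delta_j^2\Big)^{1/2}
 +\sqrt{2N+1}\,(1+\Lambda^2)g. \qedhere
\]
\end{proof}

Now let $\sH$ be the space of square summable $\sE$-valued functions on the set
of nonempty finite words in the letters $-N,\dots,N$. Sorting the words by their
first letter identifies $\sH$ with $\bigoplus_j(\sH\oplus\sE)$. From now on $N$
is so large that the vector $\mathbf 1=(1,\dots,1)$ satisfies
$|\mathbf 1|_*\le1/2$.

\begin{proposition}\label{fixed}
There is exactly one model $M$ for $\cM(\sE)$ in $\sH$ such that, for every
$\Omega$, the pair $M(\Omega)$ is the coupling \eqref{coupling} of the pairs
$M(\Omega_j)$.

Let $0<\alpha\le1$ and let $\delta\ge0$ be a function of two measures. Assume
that for some $B$ and all $\Omega,\Omega'\in\cM(\sE)$, with
$\delta_j=\delta(\Omega_j,\Omega_j')$,
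\begin{equation}\label{criterion}
 g(\Omega,\Omega')\le B\,\delta(\Omega,\Omega'),\qquad
 |(\delta_j^\alpha)|_*\le\tfrac12\,\delta(\Omega,\Omega')^\alpha.
\end{equation}
Then $\|M(\Omega)-M(\Omega')\|\le A\,\delta(\Omega,\Omega')^\alpha$ with
$A=\max\{4,2BC_N\}$.
\end{proposition}

\begin{proof}
The models in $\sH$ form a nonempty complete metric space with the distance
$\sup_\Omega\|M(\Omega)-\widetilde M(\Omega)\|\le4$. By Lemma~\ref{step} the
coupling maps this space into itself. By \eqref{recursion} with
$\Omega'=\Omega$, it is a contraction with ratio $1/2$. This proves the first
statement.

Write $\Delta=\|M(\Omega)-M(\Omega')\|$ and $\delta=\delta(\Omega,\Omega')$. It
suffices to show that $\Delta\le A\delta^\alpha+2^{2-k}$ for all
$\Omega,\Omega'$ and all $k\ge0$. This is trivial if $k=0$ or $\delta\ge1$. If
it holds for $k$, and $\delta<1$, then \eqref{recursion} and \eqref{criterion}
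yield
\[
 \Delta\le A|(\delta_j^\alpha)|_*+2^{2-k}|\mathbf 1|_*+BC_N\delta
 \le A\delta^\alpha+2^{1-k}. \qedhere
\]
\end{proof}

In the three cases of \eqref{exponents} the parameter $\lambda$ is chosen as
\begin{equation}\label{lambdas}
 \lambda_1=\frac{1+\sqrt2}2,\qquad \lambda_2=\frac{1+\sqrt{17}}4,\qquad
 \lambda_3=\frac32.
\end{equation}
Denote the corresponding values of $\alpha_*$ by $\alpha_1,\alpha_2,\alpha_3$.
Then
\begin{equation}\label{balance}
 \alpha_1(2\lambda_1+1)=1,\quad \lambda_1(1-2\alpha_1)=\tfrac12,\qquad
 \alpha_2\lambda_2=1,\quad \lambda_2-\alpha_2=\tfrac12.
\end{equation}

\begin{theorem}\label{upper}
In each of the cases in \eqref{exponents} let $0<\alpha<\alpha_*$, and let
$\lambda$ be as in \eqref{lambdas}. If $N$ is sufficiently large, the model $M$
of Proposition~\ref{fixed} is $(\rho,\alpha)$-stable. For $\lambda=3/2$ and
$\alpha<2/3$ it is $(d,\alpha)$-stable for every $\sE$, with $N$ and the
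constant independent of $\sE$.
\end{theorem}

\begin{proof}
In each case \eqref{criterion} will be verified. The constants $C$ below do not
depend on $N$.

\emph{Case 1: $\rho=\kappa$ and $\dim\sE=m<\infty$.} Take $\delta=\kappa$ and
let
\[
 k_j=\sup_f\big\|(\Omega-\Omega')\big(\varphi_j^2\,(f\circ\psi_j)\big)\big\|,
\]
where $f$ runs through the test functions. For test functions $f_j$ and
unimodular numbers $\omega_j$, the function
$\sum_j\omega_j\varphi_j^2\,(f_j\circ\psi_j)$ is bounded by $1$ and has
Lipschitz constant at most $CN$, because at most two terms are nonzero at any
point. Choosing the $\omega_j$ separately for each of the $m^2$ matrix entries,
one obtains
\begin{equation}\label{sumk}
 \sum_jk_j\le CN\delta .
\end{equation}
Put $s_j=\Lambda^2k_j$. The choice $f=1$ gives $\|G_j-G_j'\|\le s_j$, and with
it the first inequality in \eqref{criterion}. By \eqref{cc} the operator
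$T_j=c_j(c_j')^{-1}$ satisfies $\|T_j-I\|\le s_j$. For a test function $f$ one
has $\|\Omega_j'(f)\|\le1$ and, by \eqref{children},
\[
 \|\Omega_j(f)-T_j\Omega_j'(f)T_j^*\|\le s_j .
\]
Hence $\delta_j\le\min\{2,3s_j+s_j^2\}\le4s_j$, and so
$\sum_j\delta_j\le CN\Lambda^2\delta$. Since $2\alpha<1$, H\"older's inequality
gives $\sum_j\delta_j^{2\alpha}\le(2N+1)^{1-2\alpha}(\sum_j\delta_j)^{2\alpha}$.
Thus
\[
 |(\delta_j^\alpha)|_*\le
 C\big(N^{\alpha(2\lambda+1)-1}+N^{1/2-\lambda(1-2\alpha)}\big)\delta^\alpha .
\]
By \eqref{balance} both exponents are negative, so that \eqref{criterion} holds
for large $N$.

\emph{Case 2: $\rho=d$ and $\dim\sE=m<\infty$.} For realizations $(D,K)$ and
$(D',K')$ of $\Omega$ and $\Omega'$ in a common space put
\[
 \tau=P\|D-D'\|+\|K-K'\|_2,\qquad P=C_0N\sqrt{(2N+1)m}.
\]
Let $\delta$ be the infimum of $\tau$. Then $\delta\le(P+\sqrt m)d$. The
operator $u_j=\Lambda\varphi_j(D)K$ satisfies $u_j^*u_j=G_j$, and the pair
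$(\psi_j(D),u_jc_j)$ realizes $\Omega_j$. Let $\eta_j=\|u_j-u_j'\|_2$. The
identity
\begin{equation}\label{uu}
 u_j-u_j'=\Lambda\varphi_j(D)(K-K')+\Lambda(\varphi_j(D)-\varphi_j(D'))K',
\end{equation}
together with $\sum_j\varphi_j^2\le1$, $\|K'\|_2\le\sqrt m$, and \eqref{OL},
shows that
\[
 \Big(\sum_j\eta_j^2\Big)^{1/2}\le\Lambda\tau .
\]
In particular $g(\Omega,\Omega')\le2\Lambda^2\tau$. By \eqref{OL} and
Lemma~\ref{roots},
\begin{equation}\label{deltaj}
 \delta_j\le PC_0N\|D-D'\|+\eta_j\le C_0N\tau+\eta_j .
\end{equation}
Use $\delta_j^\alpha\le(C_0N\tau)^\alpha+\eta_j^\alpha$ and
$\sum_j\eta_j^{2\alpha}\le(2N+1)^{1-\alpha}(\Lambda\tau)^{2\alpha}$ to obtain
\[
 |(\delta_j^\alpha)|_*\le C\big(N^{\alpha-1}+N^{\alpha+1/2-\lambda}
 +N^{\alpha\lambda-1}+N^{(1-\alpha)(1/2-\lambda)}\big)\tau^\alpha .
\]
All four exponents are negative by \eqref{balance}. Taking the infimum over the
realizations gives \eqref{criterion} for large $N$.

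\emph{Case 3: $\rho=d$, $\lambda=3/2$, and $\sE$ arbitrary.} Define $\tau$,
$\delta$, and $\eta_j$ as in Case 2, but with the operator norm in place of
$\|\cdot\|_2$ and with $P=C_0N$. Then $\delta\le(P+1)d$, and \eqref{uu} gives
$\eta_j\le\Lambda\tau$. The bound for $g$ and the inequality \eqref{deltaj}
remain valid. Since now $|\mathbf 1|_*=26/N$,
\[
 |(\delta_j^\alpha)|_*\le\frac{26}N(C_0N+\Lambda)^\alpha\tau^\alpha
 \le CN^{3\alpha/2-1}\tau^\alpha .
\]
The exponent is negative, and no constant depends on $\sE$.
\end{proof}

\section{Optimal stability results}\label{s4}

The converse to Theorem~\ref{upper} is based on the following dichotomy. Suppose
that a measure can be changed independently in each of $N$ short intervals. A
model must then either move the main operator by about the length of an
interval in response to a single change, or record all the changes in almost
orthogonal components of the channel operator.

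Put
\[
 r=\frac1N,\quad x_j=(j-1)r,\quad z_j=x_j+ir,\quad
 f_j(t)=\frac{r^2}{(t-z_j)^2},\qquad j=1,\dots,N.
\]
Consider a finite nonempty bipartite graph, possibly with multiple edges. Let
its edges be colored by $1,\dots,N$ so that every vertex meets exactly one edge
of each color. An edge $e$ has a left end $p_e$, a right end $q_e$, and a color
$j_e$. Each vertex carries a unit vector of $\sE$, denoted by the same letter.
Let $\sigma=(\sigma_e)$ run through all assignments of signs $\pm1$ to the
edges, and let $\sigma^e$ be $\sigma$ with the sign at $e$ reversed.

\begin{lemma}\label{cube}
Let the measures $\Omega_\sigma\in\cM(\sE)$ have the following properties, for
some $a>0$ and $\gamma\in\dC$ with $|\gamma|\ge1/2$:
\begin{enumerate}
\def\labelenumi{\rm (\roman{enumi})}
\item for every vertex $p$ the measure $(\Omega_\sigma(\cdot)p,p)$ consists of
$N$ atoms of mass $a^2$, the $j$th of which lies within $r/4$ of $x_j$;
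\item $\big((\Omega_\sigma-\Omega_{\sigma^e})(f_{j_e})p_e,q_e\big)
=\gamma\sigma_ea^2$ for every edge $e$.
\end{enumerate}
Let $(D_\sigma,K_\sigma)$ be realizations of $\Omega_\sigma$ in a common space.
Let $\varepsilon_1$ be the maximum of $\|D_\sigma-D_{\sigma^e}\|$, and let
$\varepsilon_2$ be the maximum of $\|K_\sigma-K_{\sigma'}\|$ over all
$\sigma,\sigma'$ which differ only on edges meeting one vertex. Then
\begin{equation}\label{dichotomy}
 N\varepsilon_1+\frac{\varepsilon_2}{a\sqrt N}\ge c
\end{equation}
with an absolute constant $c>0$.
\end{lemma}

\begin{proof}
One may assume that $\varepsilon_1\le r$. All constants $C$ in this proof are
absolute. By (i),
\begin{equation}\label{resolvent}
 \|(D_\sigma-z_j)^{-1}K_\sigma p\|=\|(D_\sigma-\bar z_j)^{-1}K_\sigma p\|
 \le Ca/r
\end{equation}
for all $\sigma$, $j$, and all vertices $p$. Fix $\sigma$ and $e$. Write $(D,K)$
and $(D',K')$ for the pairs at $\sigma$ and $\sigma^e$, and $f=f_{j_e}$. Then
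(ii) reads
\begin{equation}\label{three}
\begin{split}
 \gamma a^2={}&\sigma_e\big(f(D)Kp_e,(K-K')q_e\big)
  +\sigma_e\big((f(D)-f(D'))Kp_e,K'q_e\big)\\
 &+\sigma_e\big((K-K')p_e,f(D')^*K'q_e\big).
\end{split}
\end{equation}
With $S=(D-z_{j_e})^{-1}$ and $S'=(D'-z_{j_e})^{-1}$ one has
\[
 f(D)-f(D')=r^2\big[S'(D'-D)S^2+(S')^2(D'-D)S\big].
\]
By \eqref{resolvent} the second term in \eqref{three} is therefore at most
$Ca^2\varepsilon_1/r$ in absolute value.

Now consider the first term. Let $\dE$ denote the average over $\sigma$, and
put $y_e(\sigma)=f_{j_e}(D_\sigma)K_\sigma p_e$. Fix a right vertex $q$. The
substitution $\sigma\mapsto\sigma^e$ shows that
\begin{equation}\label{parts}
 \sum_{q_e=q}\dE\,\sigma_e\big(y_e(\sigma),(K_\sigma-K_{\sigma^e})q\big)
 =\dE\big(Y(\sigma),K_\sigma q\big),
\end{equation}
where
\[
 Y(\sigma)=\sum_{q_e=q}\sigma_e\big(y_e(\sigma)+y_e(\sigma^e)\big).
\]
Let $\hat\sigma$ be obtained from $\sigma$ by setting the signs of all edges at
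$q$ equal to $1$. Under $\sigma\mapsto\sigma^e$ the term of $Y$ with index $e$
changes sign, while $\hat\sigma$ is unchanged. Hence
$\dE(Y(\sigma),K_{\hat\sigma}q)=0$, and \eqref{parts} is at most
$\varepsilon_2\max_\sigma\|Y(\sigma)\|$ in absolute value.

By \eqref{resolvent}, $\|y_e(\sigma)\|\le Ca$ and
$\|(D_\sigma-z_{j_e})y_e(\sigma)\|\le Car$. Since $\varepsilon_1\le r$, also
$\|(D_\sigma-z_{j_e})y_e(\sigma^e)\|\le Car$. The edges at $q$ have distinct
colors, so that $Y(\sigma)=\sum_{j=1}^N(D_\sigma-z_j)^{-1}h_j$ with
$\|h_j\|\le Car$. Consequently,
\[
 \|Y(\sigma)\|^2\le\Big(\sup_{t\in\dR}\sum_j|t-z_j|^{-2}\Big)\sum_j\|h_j\|^2
 \le CNa^2 .
\]
Every right vertex meets $N$ edges. Hence the first term in \eqref{three},
averaged over $\sigma$ and over all edges, is at most $Ca\varepsilon_2/\sqrt N$
in absolute value.

After the substitution $\sigma\mapsto\sigma^e$ and complex conjugation, the
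third term has the form of the first one, with left and right interchanged and
with $\bar z_j$ in place of $z_j$. Its average obeys the same bound. Thus
$|\gamma|a^2\le C(a^2\varepsilon_1/r+a\varepsilon_2/\sqrt N)$, which proves
\eqref{dichotomy}.
\end{proof}

The main theorem can now be proved.

\begin{theorem}\label{main}
Let $\alpha>0$.
\begin{enumerate}
\def\labelenumi{\rm (\roman{enumi})}
\item If $\dim\sE<\infty$, then $\cN(\sE)$ has a $(\kappa,\alpha)$-stable model
for $\alpha<1-1/\sqrt2$ and has none for $\alpha>1-1/\sqrt2$.
\item If $\dim\sE<\infty$, then $\cN(\sE)$ has a $(d,\alpha)$-stable model for
$\alpha<(\sqrt{17}-1)/4$ and has none for $\alpha>(\sqrt{17}-1)/4$.
\item If $\alpha<2/3$, then every class $\cN(\sE)$ has a $(d,\alpha)$-stable
model with a constant depending only on $\alpha$. If $\alpha>2/3$, there is no
$(d,\alpha)$-stable model for $\dim\sE=\infty$, and the constants cannot be
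bounded uniformly over finite-dimensional $\sE$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{reduction} it suffices to consider $\cM(\sE)$. The existence
statements are contained in Theorem~\ref{upper}. For the converse statements,
suppose that a stable model is given, with a constant independent of $N$. Apply
Lemma~\ref{cube} to it with $N\ge2$ and $a=N^{-\lambda}$, where $\lambda$ is as
in \eqref{lambdas}. The unit point mass at $x$ is denoted by $[x]$.

For (i) and (ii) take two vertices, both carrying the same unit vector $p$, and
join them by $N$ edges. Let
\[
 \Omega_\sigma=a^2\sum_{j=1}^N\,[x_j+\sigma_jr/4]\;(\cdot,p)p .
\]
The assumptions of Lemma~\ref{cube} hold with
$\gamma=(\frac14-i)^{-2}-(\frac14+i)^{-2}=256i/289$.

Reversing one sign changes $\Omega_\sigma$ by at most $a^2r$ in the distance
$\kappa$, and reversing any number of signs changes it by at most $a^2$. For a
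$(\kappa,\alpha)$-stable model, \eqref{dichotomy} therefore gives
\[
 c\le C\big(N^{1-\alpha(2\lambda_1+1)}+N^{\lambda_1(1-2\alpha)-1/2}\big).
\]
By \eqref{balance} the right-hand side tends to zero if $\alpha>\alpha_1$. This
proves (i).

To estimate $d$, realize these measures in two ways. First use the fixed
diagonal matrix with the $2N$ entries $x_j\pm r/4$, and let only $K$ depend on
$\sigma$. This gives $d(\Omega_\sigma,\Omega_{\sigma^e})\le\sqrt2\,a$. Next use
the diagonal matrix with the $N$ entries $x_j+\sigma_jr/4$ and a fixed $K$. This
gives $d(\Omega_\sigma,\Omega_{\sigma'})\le r$ for all $\sigma,\sigma'$. For a
$(d,\alpha)$-stable model, \eqref{dichotomy} now gives
\[
 c\le C\big(N^{1-\alpha\lambda_2}+N^{\lambda_2-\alpha-1/2}\big).
\]
By \eqref{balance} this is impossible for $\alpha>\alpha_2$, which proves (ii).

For (iii) let $\dim\sE\ge2N$, and let $p_1,\dots,p_N,q_1,\dots,q_N$ be
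orthonormal. Join $p_k$ and $q_l$ by one edge whose color is $k+l$ modulo $N$.
Let
\[
 \Omega_\sigma=a^2\sum_e\,[x_{j_e}]\;
 (\cdot,p_e+\sigma_eq_e)(p_e+\sigma_eq_e).
\]
Then $\Omega_\sigma(1)\le2Na^2I\le\frac12I$, and Lemma~\ref{cube} applies with
$\gamma=-2$. For any signs $s_e,s_e'$ with $s_es_e'=\sigma_e$, the measure
$\Omega_\sigma$ is realized in $\dC^{N^2}$ by
\[
 D={\rm diag}\,(x_{j_e}),\qquad Kh=a\big((h,s_ep_e+s_e'q_e)\big)_e .
\]
The signs $\sigma_e$ on any set of edges at a left vertex can be reversed by
reversing the corresponding $s_e'$. The vectors $q_e$ involved are orthonormal,
so this changes $K$ by at most $2a$ in norm. The same applies to right vertices.
Hence for a $(d,\alpha)$-stable model
$\varepsilon_1,\varepsilon_2\le Ca^\alpha$, and \eqref{dichotomy} gives
$c\le CN^{1-3\alpha/2}$. This is impossible for $\alpha>2/3$ and large $N$.
\end{proof}

\begin{corollary}\label{topology}
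Let $\dim\sE<\infty$. All Herglotz-Nevanlinna functions in $\sE$ have
realizations \eqref{real} in one Hilbert space with the following property:
$V_n(z)\to V(z)$ for all $z\in\dC_+$ if and only if
\[
 \|Q_{V_n}-Q_V\|+\|U_{V_n}-U_V\|+\|K_{V_n}-K_V\|\to0 .
\]
\end{corollary}

\begin{proof}
Let $s=\max\{1,\|\IM V(i)\|\}$. Let $(U,K)$ be the value of a
$(\kappa,1/4)$-stable model at $(V-Q_V)/s$, and put $U_V=U$, $K_V=\sqrt s\,K$.
Pointwise convergence of the functions implies convergence of $Q$ and $s$, and
weak convergence of the measures in \eqref{real}. Since the test functions form
a compact subset of $C(\dT)$, weak convergence implies convergence in $\kappa$.
The converse is clear from \eqref{real}.
\end{proof}

\begin{remark}
The negative statements in Theorem~\ref{main} persist under the normalization
$V(i)=iI$. Indeed, in the proof $\Omega_\sigma(1)\le\frac12I$. Add the missing
mass $I-\Omega_\sigma(1)$ to the measure of $V_{\Omega_\sigma}$ at $-1\in\dT$. On
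realizations this amounts to adjoining the summand $(-I,(I-K^*K)^{1/2})$, so
that $d$ and $\kappa$ increase at most by a constant factor. The added mass is
removed by the Lipschitz operation $K\mapsto\theta(U)K$, where $\theta$ is
smooth, $\theta(-1)=0$, and $\theta(e^{it})=1$ for $|t|\le1$.
\end{remark}

\begin{remark}\label{minimal}
In a model for $\cN(\sE)$ which is continuous for $d$ or for $\kappa$, every
$U_V$ has spectrum $\dT$. To see this, let $\zeta\in\dT$. As $\varepsilon\to0$,
the measures $(1-\varepsilon)\Omega+\varepsilon[\zeta]I$ tend to $\Omega$ in
both distances, and all their realizations have $\zeta$ in the spectrum. This
property passes to norm limits. Thus a continuous model cannot be minimal at
any function whose measure has a gap in its support.
\end{remark}

\section{Realization of families}\label{s5}

The proof of Theorem~\ref{main} uses cubes of unbounded dimension. It will now
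be shown that the loss in the exponent can be made arbitrarily small when the
number of parameters is finite.

Let $D_\infty$ be multiplication by $t$ in $L^2(-2,2)$. For a pair $X=(D,K)$ in
$\sH$ define the pair $X^+=(D^+,K^+)$ in $\sH^+=\sH\oplus L^2(-2,2)$ by
$D^+=D\oplus D_\infty$ and $K^+h=Kh\oplus0$.

\begin{lemma}\label{lift}
Let $X$ realize $\Omega\in\cM(\sE)$, and let $d(\Omega,\Omega')<\varepsilon$.
Then $\Omega'$ has a realization $X'$ in $\sH^+$ with
$\|X'-X^+\|<\varepsilon$.
\end{lemma}

\begin{proof}
Choose realizations $Y$, $Y'$ of $\Omega$, $\Omega'$ with
$\|Y-Y'\|<\varepsilon$. The minimal parts of $X^+$ and $Y^+$ are unitarily
equivalent. On the orthogonal complements of these parts both main operators
have spectrum $[-2,2]$. Divide this interval into short subintervals. All the
corresponding spectral subspaces of the complements are infinite-dimensional,
and can therefore be matched unitarily. Hence $Y^+$ can be brought arbitrarily
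close to $X^+$ by a unitary transformation. Apply the same transformation to
$(Y')^+$.
\end{proof}

Below $|\cdot|$ denotes the maximum norm in $\dR^n$.

\begin{theorem}\label{family}
Let $V_\xi\in\cN(\sE)$, $\xi\in[0,1]^n$, satisfy
$d(V_\xi,V_{\xi'})\le B|\xi-\xi'|$ with $B>0$. For every $0<\alpha<1$ the
functions $V_\xi$ have realizations $X(\xi)$ in one Hilbert space such that
\[
 \|X(\xi)-X(\xi')\|\le C|\xi-\xi'|^\alpha,
\]
where $C$ depends only on $n$, $\alpha$, and $B$.
\end{theorem}

\begin{proof}
By Lemma~\ref{reduction} it suffices to treat a family
$\Omega_\xi\in\cM(\sE)$ with $d(\Omega_\xi,\Omega_{\xi'})\le B|\xi-\xi'|$. Let
$r_k=b^{-k}$, where the integer $b\ge2$ will be chosen later. Pairs $X_k(\xi)$
in spaces $\sH_k$ will be constructed, with Lipschitz constants $\ell_k$ in
$\xi$, such that $X_k(\xi)$ realizes a measure $\Omega_{k,\xi}\in\cM(\sE)$ with
\begin{equation}\label{approx}
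 d(\Omega_{k,\xi},\Omega_\xi)\le Br_k .
\end{equation}
For $X_0(\xi)$ take a fixed realization of $\Omega_0$, so that $\ell_0=0$.

Suppose that $X_k$ is given, and write $r=r_{k+1}$. For each point $p$ of the
grid $r\dZ^n\cap[0,1]^n$, Lemma~\ref{lift} provides a realization $Y_p$ of
$\Omega_p$ with $\|Y_p-X_k(p)^+\|\le2Br_k$. With $\varphi$ as in
Section~\ref{s3} put
\[
 \mu_p(\xi)=\prod_{l=1}^n\varphi\Big(\frac{\xi_l-p_l}r\Big),\qquad
 \chi_p(\xi)=\min\big\{1,\max\{0,2-|\xi-p|/r\}\big\}.
\]
Then $\sum_p\mu_p^2=1$ on the cube, and $\chi_p=1$ on the support of $\mu_p$.
Divide the grid into $4^n$ classes $\nu$ according to $p/r$ modulo $4$. Within a
class at most one $\chi_p(\xi)$ is nonzero. Define the convex combinations
\[
 X^\nu=(D^\nu,K^\nu)=X_k(\xi)^++\sum_{p\in\nu}\chi_p(\xi)\big(Y_p-X_k(\xi)^+\big).
\]
The numbers $\mu^\nu=\sum_{p\in\nu}\mu_p(\xi)\ge0$ form a Euclidean unit vector
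$\mu\in\dR^{4^n}$. Let $e$ be the first coordinate vector. The symmetric
orthogonal matrix
\[
 O=\frac{(\mu+e)(\mu+e)^\top}{1+(\mu,e)}-I
\]
maps $\mu$ to $e$ and is a Lipschitz function of $\mu$. Let it act on the second
factor of $\sH_{k+1}=\sH_k^+\otimes\dC^{4^n}$, and set
\begin{equation}\label{next}
 X_{k+1}(\xi)=\Big(O\big(\textstyle\bigoplus_\nu D^\nu\big)O,\;
 O\,(\mu^\nu K^\nu)_\nu\Big).
\end{equation}
This pair realizes $\Omega_{k+1,\xi}=\sum_p\mu_p(\xi)^2\Omega_p$. Whenever
$\mu_p(\xi)\ne0$, one has $d(\Omega_p,\Omega_\xi)\le Br$. Take the orthogonal sum
of nearly optimal joint realizations of these $\Omega_p$ and $\Omega_\xi$, with
the channel operators weighted by $\mu_p(\xi)$. This gives \eqref{approx} for
$k+1$.

For a pair $X$ in $\sH_k$ put $\iota X=(D^+\otimes I,K^+\otimes e)$. The
difference $X_{k+1}-\iota X_k$ is given by \eqref{next} with $X^\nu-X_k^+$ in
place of $X^\nu$. The function $X^\nu-X_k^+$ is bounded by $2r(Bb+\ell_k)$, and
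its Lipschitz constant is at most $6(Bb+\ell_k)$. The Lipschitz constants of
$\mu$ and $O$ in $\xi$ are at most $C/r$, with $C$ depending only on $n$. Hence
\[
 \|X_{k+1}(\xi)-\iota X_k(\xi)\|\le2r_{k+1}(Bb+\ell_k),\qquad
 Bb+\ell_{k+1}\le C_1(Bb+\ell_k),
\]
where $C_1$ depends only on $n$. Choose $b$ with $b^{1-\alpha}\ge C_1$. Then
\begin{equation}\label{rates}
 \ell_k\le Bb\,r_k^{\alpha-1},\qquad
 \|X_{k+1}(\xi)-\iota X_k(\xi)\|\le2Br_k^\alpha .
\end{equation}

Embed $\sH_k$ in $\sH_{k+1}$ by $h\mapsto(h\oplus0)\otimes e$. Then $\iota X$
extends $X$. By iteration every pair in $\sH_k$ extends to the completion of
$\bigcup_k\sH_k$, and the extension preserves distances and measures. By
\eqref{rates} the extended pairs converge to a pair $X(\xi)$ with
$\|X(\xi)-X_k(\xi)\|\le Cr_k^\alpha$. By \eqref{approx} the moments of
$\Omega_{k,\xi}$ converge to those of $\Omega_\xi$, so that $X(\xi)$ realizes
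$\Omega_\xi$. Finally, if $r_{k+1}<|\xi-\xi'|\le r_k$, then
\[
 \|X(\xi)-X(\xi')\|\le\ell_kr_k+2Cr_k^\alpha
 \le(Bb+2C)\,b^\alpha|\xi-\xi'|^\alpha. \qedhere
\]
\end{proof}

The application to several variables uses the following theorem of Agler
\cite{Ag}; see also \cite{BK}. Every holomorphic operator-valued function $W$ on
$\dC_+^2$ with $\IM W\ge0$ has the form
\begin{equation}\label{agler}
 W(z_1,z_2)=Q+iK^*(U-Z)^{-1}(U+Z)K,\qquad
 Z=\frac{z_1-i}{z_1+i}P_1+\frac{z_2-i}{z_2+i}P_2,
\end{equation}
where $Q=Q^*$, $K$ is bounded, $U$ is unitary, and $P_1,P_2$ are complementary
orthogonal projections.

\begin{corollary}
Let $V$ be a holomorphic function on $\dC_+^n$ whose values are bounded operators
in $\sE$ with $\IM V\ge0$, and let $0<\alpha<1$. For $\xi$ in any compact cube in
$\dR^n$ there is a representation
\[
 V(z+\xi_1,\dots,z+\xi_n)=Q_\xi+iK_\xi^*(U_\xi+w)(U_\xi-w)^{-1}K_\xi,\qquad
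 w=\frac{z-i}{z+i},
\]
in which $Q_\xi=Q_\xi^*$, the $U_\xi$ are unitary operators in one Hilbert
space, and $Q_\xi$, $U_\xi$, $K_\xi$ are H\"older continuous in norm with
exponent $\alpha$.
\end{corollary}

\begin{proof}
Put $Q_\xi=\RE V(i+\xi_1,\dots,i+\xi_n)$, which is smooth in $\xi$. Let $V_\xi$
be the left-hand side minus $Q_\xi$. After multiplying $V$ by a positive
constant, $V_\xi\in\cN(\sE)$ on the cube. By Theorem~\ref{family} it suffices to
show that $d(V_\xi,V_{\xi'})\le4t$, where $t=|\xi-\xi'|$. This is trivial unless
$0<t\le1/2$. Put $v=(\xi'-\xi)/t$ and apply \eqref{agler} to
\[
 W(z_1,z_2)=V\Big(\big(\xi_l+\tfrac{1+v_l}2z_1+\tfrac{1-v_l}2z_2\big)_{l=1}^n\Big).
\]
Then $\|K\|\le1$ and $\IM W=x^*(I-Z^*Z)x$ with $x=(U-Z)^{-1}UK$. The choice
$z_1=z_2=z$ shows that $(U,UK)$ realizes $V_\xi$.

Now take $z_1=z+t$ and $z_2=z-t$, so that $\IM W=\IM V_{\xi'}(z)$. Put
\[
 T=\frac t{2i}(P_1-P_2),\qquad F=I+(1-w)T,\qquad H=(U-I)T .
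\]
Then $T^*=-T$, $\|H\|\le t$, and $Z=(w+(1-w)T)F^{-1}$. It follows that
\[
 F^*(I-Z^*Z)F=(1-|w|^2)I,\qquad (U-Z)F=(I+H)(U'-w),
\]
where $U'=(I+H)^{-1}(U+H)$. This operator is invertible, and it is unitary since
\[
 (U+H)(U+H)^*-(I+H)(I+H)^*=(U-I)(T+T^*)(U-I)^*=0 .
\]
With $K'=(I+H)^{-1}UK$ one obtains $F^{-1}x=(U'-w)^{-1}K'$, and hence
\[
 \IM V_{\xi'}(z)=(1-|w|^2)\big[(U'-w)^{-1}K'\big]^*(U'-w)^{-1}K' .
\]
Thus $(U',K')$ realizes $V_{\xi'}$. Finally, $\|U'-U\|\le4t$ and
$\|K'-UK\|\le2t$.
\end{proof}

\section{Examples}

The following examples concern scalar measures in $\cM(\dC)$.

\subsection*{Example 1}
Let $\Omega$ be the semicircle distribution on $[-1/2,1/2]$ and let
$\Omega'=(1-\varepsilon)\Omega+\varepsilon[1]$, $0<\varepsilon<1$. Their Jacobi
matrices have norms $1/2$ and $1$, so they are at distance at least $1/2$ for
every $\varepsilon$. On the other hand, $d(\Omega,\Omega')\le2\sqrt\varepsilon$.
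By Theorem~\ref{upper} with $\alpha=3/4$, the realizations of Section~\ref{s3}
differ by $O(\varepsilon^{3/8})$.

\subsection*{Example 2}
Let $\Omega=s_0[0]$ with $0<s_0\le1$, which corresponds to the function
$-s_0/z$. In \eqref{children} only $\Omega_0$ is nonzero, and it is again a
point mass at the origin. The channel vector of the model is therefore supported
on the words $0,00,000,\dots$. Its coordinate at the word of length $k$ is
\[
 \frac{\Lambda^{2-k}s_{k-1}}{\sqrt{1+\Lambda^2s_{k-1}}},\qquad\text{where}\quad
 s_k=\frac{\Lambda^2s_{k-1}}{1+\Lambda^2s_{k-1}} .
\]
These coordinates grow like $\Lambda^ks_0$ until $\Lambda^{2k}s_0$ is of order
one, and then decay like $\Lambda^{1-k}$. As $s_0\to0$, the weakly coupled state
moves to ever longer words.

\subsection*{Example 3}
Two measures alone can be realized more accurately than a whole model allows.
Each piece $\varphi_j^2\Omega$ has a realization in $\ell^2$ whose spectrum lies
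within $1/N$ of $j/N$ and whose channel vector is $\Omega(\varphi_j^2)^{1/2}$
times a fixed unit vector. Taking orthogonal sums and using \eqref{sumk}, one
obtains $d\le2/N+C\sqrt{N\kappa}$. Hence
\[
 d(\Omega,\Omega')\le C\kappa(\Omega,\Omega')^{1/3}.
\]
This exponent is attained by $\Omega=t^2[0]$ and $\Omega'=t^2[t]$, $0<t\le1$,
for which $\kappa=t^3$. Indeed, let $(D,K)$ and $(D',K')$ be realizations at
distance $\varepsilon$, with $K,K'$ regarded as vectors. Then $DK=0$ and
$D'K'=tK'$, so that $t\,|(K,K')|=|((D'-D)K,K')|\le\varepsilon t^2$. Therefore
$\varepsilon^2\ge\|K-K'\|^2\ge2t^2-2\varepsilon t$, and
$\varepsilon\ge(\sqrt3-1)t$. Thus the optimal exponent is $1/3$ for two measures
at a time, and $1-1/\sqrt2$ for all measures simultaneously.

\begin{thebibliography}{99}

\bibitem{Ag}
J.~Agler, ``On the representation of certain holomorphic functions defined on a
polydisc'', Oper. Theory Adv. Appl., 48 (1990), 47--66.

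\bibitem{AN}
E.~Avelin and M.~Nedic, ``Operator representations of Herglotz-Nevanlinna
functions in several variables'', arXiv:2610.04637, 2026.

\bibitem{BK}
J.A.~Ball and D.S.~Kaliuzhnyi-Verbovetskyi, ``Schur-Agler and Herglotz-Agler
classes of functions: positive-kernel decompositions and transfer-function
realizations'', Adv. Math., 280 (2015), 121--187.

\bibitem{BS}
J.A.~Ball and O.J.~Staffans, ``Conservative state-space realizations of
dissipative system behaviors'', Integr. Equ. Oper. Theory, 54 (2006), 151--213.

\bibitem{BHST}
S.V.~Belyi, S.~Hassi, H.S.V.~de~Snoo, and E.R.~Tsekanovski\u{\i}, ``A general
realization theorem for matrix-valued Herglotz-Nevanlinna functions'', Linear
Algebra Appl., 419 (2006), 331--358.

\bibitem{BT}
S.V.~Belyi and E.R.~Tsekanovski\u{\i}, ``Realization theorems for
operator-valued $R$-functions'', Oper. Theory Adv. Appl., 98 (1997), 55--91.

\bibitem{Br}
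M.S.~Brodski\u{\i}, \textit{Triangular and Jordan representations of linear
operators}, Transl. Math. Monographs, 32, Amer. Math. Soc., Providence, 1971.

\bibitem{En}
P.~Enflo, ``On the nonexistence of uniform homeomorphisms between
$L_p$-spaces'', Ark. Mat., 8 (1969), 103--105.

\bibitem{GPSS}
M.~Gerhold, S.K.~Pandey, O.M.~Shalit, and B.~Solel, ``Dilations of unitary
tuples'', J. London Math. Soc., 104 (2021), 2053--2081.

\bibitem{GKMT}
F.~Gesztesy, N.J.~Kalton, K.A.~Makarov, and E.R.~Tsekanovski\u{\i}, ``Some
applications of operator-valued Herglotz functions'', Oper. Theory Adv. Appl.,
123 (2001), 271--321.

\bibitem{HR}
U.~Haagerup and M.~R\o rdam, ``Perturbations of the rotation $C^*$-algebras and
of the Heisenberg commutation relation'', Duke Math. J., 77 (1995), 627--656.

\bibitem{Ha}
M.~Hazewinkel, ``On the nonexistence of continuous canonical forms for linear
dynamical systems'', Bull. Calcutta Math. Soc., 70 (1978), 359--369.

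\bibitem{KP}
E.~Kirchberg and N.C.~Phillips, ``Embedding of continuous fields of
$C^*$-algebras in the Cuntz algebra $\mathcal O_2$'', J. Reine Angew. Math., 525
(2000), 55--94.

\bibitem{KSW}
D.~Kretschmann, D.~Schlingemann, and R.F.~Werner, ``A continuity theorem for
Stinespring's dilation'', J. Funct. Anal., 255 (2008), 1889--1904.

\bibitem{Va}
N.Th.~Varopoulos, ``On an inequality of von Neumann and an application of the
metric theory of tensor products to operators theory'', J. Funct. Anal., 16
(1974), 83--100.

\end{thebibliography}
\end{document}
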